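# A short proof of the Green–Griffiths–Lang conjecture for varieties with a large local system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of Brunebarbe's theorem that projective varieties with a large complex local system satisfy the strong Green–Griffiths–Lang conjecture, and of its variant for big local systems. We replace a Zariski dense sequence of special subvarieties by a single variety, the Zariski closure of their ultraproduct. A dimension count shows that its Albanese map is surjective with connected fibres. This replaces the uniform and relative Nevanlinna theory on which the known proof rests.

## 1. Introduction

Let $X$ be a reduced, possibly reducible, complex projective variety. Its special sets are:

- $\mathrm{Sp}_{alg}(X)$, the union of the positive-dimensional irreducible subvarieties that are not of general type;
- $\mathrm{Sp}_{ab}(X)$, the union of the images of non-constant rational maps from abelian varieties;
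- $\mathrm{Sp}_h(X)$, the union of the entire curves.

We say that $X$ is of general type if one of its components is. A point is of general type.

A complex local system is *large* if it has infinite monodromy on the normalization of every positive-dimensional irreducible subvariety. On a normal irreducible variety, it is *big* if this holds for the subvarieties not contained in some fixed countable union of proper subvarieties.

**Theorem A.** *If $X$ carries a large complex local system, then $\mathrm{Sp}_{alg}(X)=\mathrm{Sp}_{ab}(X)=\mathrm{Sp}_h(X)$. This set is Zariski closed, and it differs from $X$ if and only if $X$ is of general type.*

**Theorem B.** *Let $X$ be normal and connected, with a big complex local system, and let $*\in\{alg,ab,h\}$. Then $X$ is of general type if and only if $\mathrm{Sp}_*(X)$ is not Zariski dense.*

### Previous work

Both theorems are due to Brunebarbe [Br22]. The hard part is to show that the special sets of a variety of general type are not dense. He deduces this from two results of Nevanlinna theory:

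- Yamanoi's theorem on varieties of maximal Albanese dimension [Y15];
- its extension to families, proved in the companion paper [Br23] by a truncated second main theorem for abelian schemes.

Cadorel, Deng and Yamanoi [CDY] treat quasi-projective varieties with a *reductive* local system, also by Nevanlinna theory; see the survey [Den]. To my knowledge, [Br22] together with [Br23] is the only previous proof for arbitrary local systems.

### What is new

The statements are Brunebarbe's. The proof is simplified in three ways.

1. We work with one variety, the *hull* of a sequence of subvarieties (§3). No relative special sets or relative theorems are needed.
2. Proposition 1 replaces both [Y15] and [Br23]. Apart from a classical theorem of Kawamata, its proof consists of one auxiliary section and one comparison of degrees.
3. Abelian varieties lift tautologically to a quotient of the spectral cover, and this turns out to be enough (§5). We do not need Klingler's local system or the analysis of apartments in [Br22].

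The proof also dispenses with Eyssidieux's Shafarevich morphism, the boundary of the building, and Nakayama's theorem on degenerations.

The results that we quote are stated in §2. All predate [Br22], and none bounds a special set. Results Q2, Q3, Q5 and Q6 come from sources that [Br22] also uses. Campana's Q1 takes the place of the theorems on Kodaira dimension quoted there. Nevanlinna theory enters only through Q2, which concerns a single entire curve. The assertions about $\mathrm{Sp}_{alg}$ and $\mathrm{Sp}_{ab}$ do not use it at all.

### Credits

The auxiliary section in §4 is an algebraic form of Yamanoi's estimate for subvarieties of codimension two [Y04], in the spirit of Stepanov's method. Ultraproducts are a classical source of uniform bounds [DS]. Lemma 2 and the first step of Proposition 3 follow the strategy of Zuo [Zu], also used in [Y10, Br22, CDY]. The statement of Lemma 4 is known [CCE], and Deligne's theorems are used in a similar way in [AN, CDY].

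## 2. Conventions and quoted results

From now on, varieties are irreducible and projective unless stated otherwise. Étale covers are finite and connected. "Generically finite" means generically finite onto the image. We write $\tilde V$ for a resolution of $V$. Given a morphism $V\to X$ and a representation of $\pi_1(X)$, the *monodromy of $V$* is the image of $\pi_1(\tilde V)$.

We use the following standard facts freely.

- A dominant morphism of normal varieties has image of finite index on $\pi_1$. Hence bigness is preserved by generically finite surjective pull-back.
- For a morphism from a smooth variety $X$, the fundamental group of a component of a general fibre has normal image in $\pi_1(X)$.
- A subvariety through a very general point of a variety of general type is of general type.
- A positive-dimensional variety dominated by an abelian variety is not of general type. Indeed, its pluricanonical forms pull back to constant tensors, so its plurigenera are at most $1$.
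- A rational map from a smooth, possibly incomplete, variety to a variety without rational curves is a morphism.
- Let $\Theta$ be a set of holomorphic 1-forms on a smooth variety $Y$. Let $q_\Theta$ be the map from $Y$ to the quotient of $\mathrm{Alb}(Y)$ by the largest abelian subvariety on which these forms vanish. Then $q_\Theta$ contracts a subvariety to a point if and only if all forms in $\Theta$ vanish on it.

**Definition.** A variety $V$ is *abelian-like* if

- every complex linear representation of $\pi_1(\tilde V)$ has virtually abelian image, and
- the Albanese map of every étale cover of $\tilde V$ is surjective with connected fibres.

Abelian varieties are abelian-like. The property is birationally invariant, and it passes to étale covers of $\tilde V$ (use induced representations).

**Q1** (Campana [Ca, §§3, 5, 7]). *If $V$ is not of general type, a very general point of $V$ lies on a positive-dimensional abelian-like subvariety.* These subvarieties are the fibres of the core. They are special in Campana's sense, and special varieties are abelian-like.

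**Q2** (Yamanoi [Y10]; Noguchi–Winkelmann–Yamanoi [NWY] for the Albanese map). *A variety with a Zariski dense entire curve is abelian-like.*

**Q3** (Kawamata [Ka, Theorem 13]). *A normal variety with a finite morphism to an abelian variety has an étale cover $B\times J$. Here $B$ is abelian, and $J$ is of general type with a finite morphism to an abelian variety.*

**Q4** (the rational Shafarevich map of Kollár [Ko, §4] and Campana; see [CCE, Lemme 2.7]). *Let $X$ be smooth and let $\tau$ be a linear representation of $\pi_1(X)$. After an étale cover and a birational modification of $X$, $\tau$ is the pull-back of a big representation along a surjective morphism with connected fibres $X\to Y$, with $Y$ smooth.*

In Q5 and Q6, $Y$ is smooth and $G\subset \mathrm{GL}(\mathfrak g)$ is a simple adjoint group, taken split over $\mathbb Q$.

**Q5** (Simpson [Si, §4]). *Let $\tau:\pi_1(Y)\to G(\mathbb C)$ be Zariski dense. Suppose that its conjugacy class is open in $\mathrm{Hom}(\pi_1(Y),G)$ and that its traces are algebraic integers. Then $\tau$ is a complex direct summand of the monodromy of a polarized $\mathbb Z$-variation of Hodge structure.*

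**Q6** (the spectral cover: Gromov–Schoen [GS], Zuo [Zu], Eyssidieux [Ey, §1]; see also [DM]). *Let $E$ be a finite extension of $\mathbb Q_p$ and let $\sigma:\pi_1(Y)\to G(E)$ be Zariski dense. There exist a smooth variety $Y'$ with an action of a finite group $\Sigma$, an invariant morphism $\nu:Y'\to Y$ that is a $\Sigma$-torsor over a dense open set $Y^\circ$, and holomorphic 1-forms $\eta_1,\dots,\eta_N$ on $Y'$, such that:*

1. *the elementary symmetric functions of the $\eta_i$ are pull-backs of holomorphic symmetric differentials on $Y$;*
2. *a subvariety of $Y'$ meeting $\nu^{-1}(Y^\circ)$ has bounded monodromy if and only if all the $\eta_i$ vanish on it.*

The $\eta_i$ are the $(1,0)$-derivatives of the coordinates of an equivariant pluriharmonic map to the building. Property 2 says that this map is constant exactly on the subvarieties with bounded monodromy.

**Q7** (Deligne [De, §§4.1–4.2]). *For a polarized $\mathbb Z$-variation of Hodge structure on a smooth quasi-projective variety, the Zariski closure of the monodromy has semisimple identity component. If the monodromy is trivial, the variation is constant. If $F$ is smooth and $F\to S$ is surjective with connected general fibre $\Phi$, then every monodromy-invariant class in $H^1(\Phi,\mathbb Q)$ comes from $H^1(F,\mathbb Q)$.*

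Let $T(X)$ be the union of the positive-dimensional abelian-like subvarieties of $X$. Theorems A and B will follow from the next statement.

**Theorem C.** *If $X$ is of general type and $\tilde X$ carries a big local system, then $T(X)$ is not Zariski dense.*

## 3. Hulls

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. "Almost all $n$" means all $n$ in some member of $\mathcal U$. Let $K=\mathbb C^{\mathbb N}/\mathcal U$.

A variety $Y$ over $K$ is given by finitely many coefficients. Choosing representatives gives complex varieties $Y_n$, well defined for almost all $n$, with $Y(K)=\prod Y_n(\mathbb C)/\mathcal U$. The same applies to closed subsets, morphisms, line bundles, sections and vector fields. For a complex variety $X$ we have $(X_K)_n=X$.

Constructible properties of such data pass from $K$ to almost all $n$. Indeed, the data are defined over a finitely generated $\mathbb C$-algebra $R\subset K$, and the property holds over a dense open subset of $\operatorname{Spec}R$. The inclusion $R\subset K$ is represented by a sequence of complex points, and almost all of them lie in this open subset.

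The field $K$ is algebraically closed and has the cardinality of the continuum. So for every countable subfield $k\subset\mathbb C$ there is a $k$-isomorphism $K\cong\mathbb C$. We use such isomorphisms to apply complex geometry to $K$-varieties. If $X$ is defined over $k$, a subvariety of $X_K$ then becomes a subvariety of $X$, compatibly with all morphisms defined over $k$.

**Definition.** Let $Y$ be a $K$-variety, and let $f_n:V_n\dashrightarrow Y_n$ be rational maps from irreducible, possibly incomplete, complex varieties. Their *hull* $H$ is the Zariski closure of $\prod f_n(V_n)/\mathcal U$ in $Y$. We call $Y$ a *limit variety* if it is the hull of such a sequence with the $V_n$ abelian-like.

For a closed subset $Z\subset Y$, the definition gives
$$H\subset Z\iff f_n(V_n)\subset Z_n\ \text{ for almost all } n. \tag{1}$$
Thus $H$ is irreducible and depends only on the closures of the images. It is a point exactly when almost all $f_n$ are constant. Taking hulls commutes with taking images under morphisms.

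By (1), the image of a limit variety under a dominant rational map is a limit variety. In particular the notion is birationally invariant.

An irreducible étale cover $Y'$ of a limit variety $Y$ is also a limit variety. To see this, make $V_n$ smooth and $f_n$ a morphism, and take a component of $V_n\times_{Y_n}Y'_n$. The hull of these components surjects onto $Y$, so it equals $Y'$.

## 4. The Albanese map of a limit variety

**Proposition 1.** *The Albanese map of a smooth limit variety is surjective with connected fibres.*

*Proof.* Let $Y$ be the hull of $f_n:V_n\to Y_n$, with $V_n$ smooth and abelian-like. Let $\alpha_n:V_n\to B_n$ be the Albanese map.

**Step 1. The image of any morphism $\pi:Y\to A$ to an abelian variety is a translate of an abelian subvariety.**

Write $\pi_nf_n=h_n\alpha_n$ with $h_n:B_n\to A_n$. Since $\alpha_n$ is surjective, $\pi(Y)$ is the hull of the $h_n$. Each $h_n(B_n)$ is a coset of a subgroup. Their ultraproduct is therefore a coset of a subgroup of $A(K)$, and so is its Zariski closure.

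**Step 2. If $Y$ is of general type and $\pi$ is generically finite, then $Y$ is a point.**

By Step 1 we may assume that $\pi$ is surjective. Suppose that $g=\dim A>0$. For almost all $n$, the image of $f_n$ meets the locus where $\pi_n$ is quasi-finite. The general fibre of $\alpha_n$ is irreducible, so $f_n$ contracts it. Hence $f_n$ factors through a rational map $\varphi_n:B_n\dashrightarrow Y_n$ with $\pi_n\varphi_n=h_n$.

Call an invariant vector field on an abelian variety *dense* if it does not lie in the Lie algebra of a proper abelian subvariety. All its orbits are then Zariski dense. In particular it is transverse to every prime divisor at a general point.

Since $B_n$ has only countably many abelian subvarieties, it has a dense vector field $u_n$. The fields $v_n=dh_n(u_n)$ define an invariant vector field $v$ on $A$, which is dense. Otherwise there would be an abelian subvariety $A'\subsetneq A$ such that almost every $h_n(B_n)$ lies in a translate of $A'_n$. The hull $A$ would then lie in a translate of $A'$.

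For a section $s$ of a line bundle on $A$, put
$$\operatorname{ord}_x(s)=\min\{j:(v^js)(x)\neq0\},$$
computed in any local trivialization. This is the vanishing order of $s$ along the orbit of $v$ through $x$.

Let $R\sim K_Y$ be the ramification divisor of $\pi$. Choose an ample line bundle $L$ on $A$ and a nonzero section $s_0$ of $L$ with $\pi^*\operatorname{div}(s_0)\ge R$. We establish four facts over $K$.

**(a)** *There are an integer $c>0$ and an effective divisor $D$ with $cR\sim\pi^*L+D$.*

This holds because $K_Y$ is big.

**(b)** *There is an integer $M$ with $\operatorname{ord}_x(s_0)\le M$ for all $x\in A$.*

The closed sets $\{\operatorname{ord}(s_0)>j\}$ decrease with $j$. Their intersection is empty because all orbits are dense. By Noetherianity, one of them is empty.

**(c)** *There is a reduced closed subset $Z\subset A$ of codimension at least two that contains $\pi(y)$ whenever $y\in\operatorname{Supp}R$ and $v\in d\pi(T_yY)$.*

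We need only consider a component of $R$ that maps onto a divisor $P$. At its general point $y$ we have $d\pi(T_yY)=T_{\pi(y)}P$, which does not contain $v$. The remaining points lie in a subset of dimension at most $g-2$.

**(d)** *For large $m$ and $\ell=(cM+1)m$, there is a nonzero $s\in H^0(A,L^m)$ with $\operatorname{ord}_x(s)\ge \ell$ for all $x\in Z$.*

If $s$ has order at least $j$ at all points of $Z$, then by the Leibniz rule $(v^js)|_Z$ is a well-defined element of $H^0(Z,L^m|_Z)$. It vanishes exactly when $s$ has order at least $j+1$ on $Z$. So we impose at most
$$\ell\cdot h^0(Z,L^m|_Z)=O(m^{g-1})$$
linear conditions, whereas $h^0(A,L^m)\ge m^g$.

The relations in (a)–(d) hold at almost every index $n$, with the same integers. By (1), we may choose such an $n$ for which the image of $\varphi_n$ is not contained in the support of $D_n+\pi_n^*\operatorname{div}(s_0s)_n$, and $h_n$ is non-constant. We drop $n$ from the notation. Since $\varphi$ is defined in codimension one, we can pull divisors back to $B$.

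Let $P$ be a component of $\varphi^*R$ and let $b\in P$ be general. Then $\varphi(b)\in \operatorname{Supp}R$ and $v=d\pi(d\varphi_b(u))$, so $h(b)\in Z$ by (c). As $u$ is transverse to $P$ at $b$, multiplicities along $P$ can be computed on the orbit of $u$ through $b$. Therefore
$$\operatorname{mult}_P(h^*s)=\operatorname{ord}_{h(b)}(s)\ge \ell,\qquad \operatorname{mult}_P(\varphi^*R)\le\operatorname{ord}_{h(b)}(s_0)\le M.$$
This proves $\ell\,\varphi^*R\le M\operatorname{div}(h^*s)$.

Take degrees with respect to any polarization of $B$, and put $\delta=\deg h^*L>0$. Using (a), we get
$$\ell\,\delta\le \ell\, c\deg\varphi^*R\le cMm\,\delta .$$
This contradicts $\ell>cMm$.

**Step 3. Conclusion.**

Now let $Y$ be any smooth limit variety. Its Albanese map is surjective by Step 1. Let $Y\to S\to A$ be its Stein factorization, and let $B\times J\to S$ be the étale cover given by Q3. Then $\tilde J$ is a limit variety, so it is a point by Step 2.

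Thus $B\to A$ is a finite surjection of abelian varieties, hence étale. It follows that $S\to A$ is étale, so $S$ is an abelian variety. The universal property of $A$ gives $S=A$. ∎

## 5. Simple monodromy

In this section $Y$ is a smooth complex variety, $G\subset\mathrm{GL}(\mathfrak g)$ is simple and adjoint, and $\tau:\pi_1(Y)\to G(\mathbb C)$ is Zariski dense.

**Lemma 2.** *There is a representation $\sigma$ of $\pi_1(Y)$ with $\ker\sigma\subset\ker\tau$ which is either*

1. *the monodromy of a polarized $\mathbb Z$-variation of Hodge structure, or*
2. *a Zariski dense, unbounded representation into $G(E)$, with $E$ finite over some $\mathbb Q_p$.*

*Proof.* For each irreducible component of $\mathrm{Hom}(\pi_1(Y),G)$ through $\tau$, choose a complex point $\tau'$ that is generic over $\overline{\mathbb Q}$. Then $\ker\tau'\subset\ker\tau$, so $\tau'$ has infinite image. Also $\tau'$ acts irreducibly on $\mathfrak g$, since this is an open condition. The Lie algebra of the Zariski closure of its image is a nonzero invariant subspace, so $\tau'$ is Zariski dense.

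Suppose that some trace $t$ of some $\tau'$ is not an algebraic integer. Choose a prime $p$ and an isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$ with $|t|_p>1$. Since $\pi_1(Y)$ is finitely generated, $\tau'$ becomes a representation of the second kind.

Otherwise every trace function is constant on these components, with an algebraic integer as its value. Every point of these components is then conjugate to $\tau$ by an element of $\mathrm{GL}(\mathfrak g)$. This element normalizes $G$ because $\tau$ is Zariski dense. So the components lie in $\mathrm{Aut}(G)\cdot\tau$, a finite union of $G$-orbits of equal dimension. The orbit of $\tau$ is therefore open, and Q5 gives a representation of the first kind. ∎

**Proposition 3.** *Suppose that $\tau$ is big. There is a dense Zariski open set $Y^\circ\subset Y$ with the following property. If $f_n:V_n\to Y$ are morphisms from abelian-like varieties whose images meet $Y^\circ$, then their hull $H\subset Y_K$ is dominated by an abelian variety (possibly a point).*

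*Proof.* We may take the $V_n$ smooth. The representation $\sigma$ of Lemma 2 is big, and monodromy will refer to $\sigma$.

Suppose first that $\sigma$ comes from a $\mathbb Z$-variation of Hodge structure. Its image is discrete, so the components of the fibres of the period map have finite monodromy. By bigness, the differential of the period map is injective on a dense Zariski open set $Y^\circ$. The monodromy of $V_n$ is virtually abelian. By Q7 it is finite, and the period map is constant on $V_n$. Hence $f_n$ is constant and $H$ is a point.

Suppose now that $\sigma$ is $p$-adic and unbounded, and use the notation of Q6.

**Step 1. The forms $\eta_i$ detect subvarieties.**

Let $q=q_{\{\eta_1,\dots,\eta_N\}}$, and let $\Phi$ be a component of a very general fibre of $q$. Its monodromy $\Delta$ is bounded. It is normal in the monodromy $\Gamma$ of $Y'$, which is Zariski dense and unbounded.

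Suppose that $\Delta\ne1$. Then $\Delta$ is Zariski dense, because $G$ is simple and adjoint. By Burnside's theorem, the $\mathcal O_E$-span of $\Delta$ is a lattice in $\mathrm{End}(\mathfrak g)$. This lattice is stable under conjugation by $\Gamma$. Since $G$ acts faithfully on $\mathrm{End}(\mathfrak g)$ by conjugation, $\Gamma$ is bounded, a contradiction.

So $\Delta=1$, and $\Phi$ is a point by bigness. Shrink $Y^\circ$ so that $q$ is quasi-finite on $\nu^{-1}(Y^\circ)$. Then:

> $(*)$ A subvariety of $Y'$ that meets $\nu^{-1}(Y^\circ)$, and on which all the $\eta_i$ vanish, is a point.

By Q6(2), it follows that a subvariety of $Y$ that meets $Y^\circ$ and has finite monodromy is a point.

**Step 2. Reduction to abelian varieties.**

Replace $V_n$ by an étale cover whose monodromy is torsion-free abelian. The monodromy is then trivial on the fibres of the Albanese map $V_n\to B_n$. By Step 1, $f_n$ contracts the general fibre. So $H$ is the hull of rational maps $B_n\dashrightarrow Y$.

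**Step 3. Lifting to a quotient of $Y'$.**

Let $B_n^\circ\subset B_n$ be a dense open set that maps to $Y^\circ$. Let $W_n$ be a connected component of $B_n^\circ\times_YY'$, with projection $g_n:W_n\to Y'$. The stabilizer of $W_n$ in $\Sigma$ is the same subgroup $I$ for almost all $n$. The map $g_n$ is $I$-equivariant, and $W_n/I=B_n^\circ$.

Let $H'\subset Y'_K$ be the hull of the $g_n$. It is $I$-stable, meets $\nu^{-1}(Y^\circ)$, and maps onto $H$. Its image $H_1$ in $(Y'/I)_K$ is the hull of the maps $B_n\dashrightarrow Y'/I$. So $H_1$ is a limit variety.

Holomorphic symmetric differentials on $Y$ pull back to holomorphic ones on $B_n$, and these are constant. Let $u$ be an invariant vector field on $B_n$, lifted to $W_n$. By Q6(1), the function $(g_n^*\eta_i)(u)$ is a root of a monic polynomial with constant coefficients, so it is constant. Thus $g_n^*\eta_i$ comes from $B_n$ and is $I$-invariant. In other words, $g_n^*$ kills the set
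$$\Theta=\{\gamma^*\eta_i-\eta_i:\gamma\in I,\ 1\le i\le N\}.$$
So $q_\Theta\circ g_n$ is constant for almost all $n$, and $q_\Theta$ contracts $H'$ to a point.

Identify $K$ with $\mathbb C$ over a countable field of definition of $\nu$, $Y^\circ$, $q_\Theta$ and the action of $\Sigma$. The forms in $\Theta$ vanish on $H'$, so the restrictions of the $\eta_i$ to $H'$ are $I$-invariant. They descend to rational 1-forms on $\tilde H_1$. These are holomorphic, because their pull-backs to a smooth model of $H'$ are.

Holomorphic 1-forms vanish on the fibres of the Albanese map. By $(*)$, the Albanese map of $\tilde H_1$ is therefore generically finite. By Proposition 1 it is birational. Since $H_1$ maps onto $H$, the proof is complete. ∎

## 6. Solvable monodromy

**Lemma 4.** *Let $F$ be a smooth variety with a big linear representation whose image $\Gamma$ is virtually solvable. Then some étale cover of $F$ has generically finite Albanese map.*

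*Proof.* Passing to an étale cover, we may assume that $\Gamma$ is upper triangular and that its image in the diagonal torus is torsion-free. We may also assume that no further étale cover has an Albanese image of larger dimension.

Let $F\to S$ be the fibration in the Stein factorization of the Albanese map. Suppose that its very general fibre $\Phi$ has positive dimension. The monodromy $N$ of $\Phi$ is infinite, finitely generated and normal in $\Gamma$. The diagonal part of the representation factors through $\pi_1(\mathrm{Alb}\,F)$, so $N$ is unipotent. Hence
$$0\ne U:=\mathrm{Hom}(N,\mathbb Q)\subset H^1(\Phi,\mathbb Q).$$

The monodromy of the fibration preserves $U$ and acts on it through conjugation by $\Gamma$. This action has solvable image, which is finite by Q7.

Let $F'\to F$ be the étale cover defined by the kernel of $\Gamma\to \mathrm{GL}(U)$. This kernel contains $N$, so $\Phi$ lifts to a general fibre of the Stein factorization of $F'\to S$. The classes in $U$ are now invariant, so by Q7 they come from $H^1(F',\mathbb Q)$. Thus the Albanese map of $F'$ is non-constant on $\Phi$. Its image then has dimension greater than $\dim S$, a contradiction. ∎

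**Corollary 5.** *Let $F$ be smooth with a big linear representation. Suppose either that $F$ is abelian-like, or that $F$ is a limit variety and the monodromy is virtually solvable. Then an étale cover of $F$ is birational to an abelian variety.*

*Proof.* By Lemma 4, some étale cover has generically finite Albanese map. This map is surjective with connected fibres, by definition in the first case and by Proposition 1 in the second. ∎

## 7. Proofs of the theorems

### Proof of Theorem C

Suppose that $T(X)$ is dense. This assumption and the hypotheses are preserved by birational modifications and by étale covers of a smooth model. So we may assume that $X$ is smooth and that the Zariski closure of the image of its big representation $\rho$ is connected.

This algebraic group maps, with solvable kernel, onto a product of simple adjoint groups $G_j$. The product may be empty. By Q4, after a further cover and modification, each representation $\pi_1(X)\to G_j$ is the pull-back of a big Zariski dense representation along a surjective morphism $s_j:X\to Y_j$. Let $Y_j^\circ$ be as in Proposition 3.

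Choose a countable algebraically closed field $k\subset\mathbb C$ over which the following are defined:

- $X$, the morphisms $s_j$ and the open sets $Y_j^\circ$;
- the countably many exceptional subvarieties in the definition of bigness of $\rho$;
- countably many proper subvarieties of $X$ whose union contains every subvariety that is not of general type.

List the proper closed subsets of $X$ defined over $k$ as $Z_1,Z_2,\dots$. Since $T(X)$ is dense, there is a positive-dimensional abelian-like subvariety $V_n\not\subset Z_1\cup\dots\cup Z_n$. Let $F\subset X_K$ be the hull of the $V_n$. By (1), it is a positive-dimensional limit variety contained in no $(Z_i)_K$.

Identify $K$ with $\mathbb C$ over $k$. Then $F$ becomes a subvariety of $X$ contained in no $Z_i$. By the choice of $k$, it is of general type, and $\rho$ is big on $\tilde F$.

By Proposition 3, each $s_j(F)$ is dominated by an abelian variety, so its resolution has virtually abelian fundamental group. The monodromy of $F$ in each $G_j$ is therefore virtually abelian, and its $\rho$-monodromy is virtually solvable. By Corollary 5, $F$ is dominated by an abelian variety. This is impossible for a positive-dimensional variety of general type. ∎

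### Proof of Theorem B

Every point of an abelian variety lies on a Zariski dense translate of a one-parameter subgroup. Together with Q1 and Q2, this gives the following inclusions of Zariski closures, for any projective $X$:
$$\overline{\mathrm{Sp}_{ab}(X)}\subset\overline{\mathrm{Sp}_*(X)}\subset\overline{T(X)}\qquad(*\in\{alg,ab,h\}).\tag{2}$$

If $X$ is of general type, no special set is dense, by Theorem C and (2).

If $X$ is not of general type, then by Q1 a very general point lies on a positive-dimensional abelian-like subvariety $V$. The local system is big on $\tilde V$, so $V$ is dominated by an abelian variety by Corollary 5. Hence $\mathrm{Sp}_{ab}(X)$ is dense, and by (2) so are the other two special sets. ∎

### Proof of Theorem A

To pass from very general points to all points, we use a classical good reduction argument.

**Lemma 6.** *Let $Z$ be a variety without rational curves. Suppose that a very general point of $Z$ lies in the image of a generically finite morphism from a positive-dimensional abelian variety. Then every point of $Z$ does.*

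*Proof.* Take such a morphism through a point that is generic over a countable field of definition of $Z$, and spread it out. This gives an abelian scheme $\mathcal A$ of relative dimension $d>0$ and a dominant morphism $\varphi:\mathcal A\to Z$ that is generically finite on each fibre.

Given $z\in Z$, choose a smooth pointed affine curve $(C,0)$ and a morphism $e:C\setminus\{0\}\to\mathcal A$ with $\varphi(e(t))\to z$ as $t\to0$. Pull $\mathcal A$ back to $C\setminus\{0\}$, so that $e$ becomes a section. Extend this family to a normal model $\mathcal Y$, projective over $C$, on which $\varphi$ is a morphism. After a finite base change and normalization, the fibre $\mathcal Y_0$ is generically reduced.

For $L$ ample on $Z$ we have $(\varphi^*L)^d\cdot\mathcal Y_0>0$. So $\varphi$ is generically finite on some component of $\mathcal Y_0$.

Let $\mathcal N\to C$ be the Néron model. It is smooth and $Z$ has no rational curves, so $\varphi$ extends to $\mathcal N$. By the Néron mapping property, the smooth locus of $\mathcal Y\to C$ maps to $\mathcal N$. Hence $\varphi$ is generically finite on a component of $\mathcal N_0$.

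A positive-dimensional affine subgroup of $\mathcal N_0$ would now produce rational curves in $Z$. By Chevalley's theorem, the identity component of $\mathcal N_0$ is therefore an abelian variety. So $\mathcal N$ is an abelian scheme [BLR, §7.4]. The section $e$ extends over $0$, and $z=\varphi(e(0))\in\varphi(\mathcal N_0)$. ∎

Now let $X$ be as in Theorem A. It contains no rational curves, so rational maps from abelian varieties to $X$ are morphisms. The local system is big on the resolution of every subvariety. Corollary 5, Q2 and Q1 give
$$T(X)\subset \mathrm{Sp}_{ab}(X)\subset\mathrm{Sp}_h(X)\subset T(X),\qquad \mathrm{Sp}_{ab}(X)\subset\mathrm{Sp}_{alg}(X)\subset\overline{T(X)}.$$

Let $Z$ be an irreducible component of $\overline{T(X)}$. A point of $T(X)\cap Z$ that lies on no other component belongs to $T(Z)$, so $T(Z)$ is dense in $Z$. By Theorem C, $Z$ is not of general type. By Q1 and Corollary 5, $Z$ satisfies the hypothesis of Lemma 6, so $Z\subset\mathrm{Sp}_{ab}(X)$. Thus all three special sets equal the closed set $\overline{T(X)}$.

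We have just seen that no component of this set is of general type. So it differs from $X$ if $X$ is of general type. If $X$ is not of general type, then $\mathrm{Sp}_{alg}(X)=X$ by definition. ∎

## References

- [AN] D. Arapura, M. Nori, *Solvable fundamental groups of algebraic varieties and Kähler manifolds*, Compositio Math. 116 (1999).
- [BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.
- [Br22] Y. Brunebarbe, *Hyperbolicity in presence of a large local system*, arXiv:2207.03283.
- [Br23] Y. Brunebarbe, *The relative Green–Griffiths–Lang conjecture for families of varieties of maximal Albanese dimension*, arXiv:2305.09613.
- [Ca] F. Campana, *Orbifolds, special varieties and classification theory*, Ann. Inst. Fourier 54 (2004), 499–630.
- [CCE] F. Campana, B. Claudon, P. Eyssidieux, *Représentations linéaires des groupes kählériens: factorisations et conjecture de Shafarevich linéaire*, Compositio Math. 151 (2015), 351–376.
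- [CDY] B. Cadorel, Y. Deng, K. Yamanoi, *Hyperbolicity and fundamental groups of complex quasi-projective varieties*, arXiv:2212.12225; Parts I–III, arXiv:2511.04405, 2512.15367, 2512.20360.
- [De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.
- [Den] Y. Deng, *Topology, hyperbolicity, and the Shafarevich conjecture for complex algebraic varieties*, arXiv:2512.24458.
- [DM] Y. Deng, C. Mese, *Existence and unicity of pluriharmonic maps to Euclidean buildings and applications*, arXiv:2410.07871.
- [DS] L. van den Dries, K. Schmidt, *Bounds in the theory of polynomial rings over fields. A nonstandard approach*, Invent. Math. 76 (1984), 77–91.
- [Ey] P. Eyssidieux, *Sur la convexité holomorphe des revêtements linéaires réductifs d'une variété projective algébrique complexe*, Invent. Math. 156 (2004), 503–564.
- [GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992), 165–246.
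- [Ka] Y. Kawamata, *Characterization of abelian varieties*, Compositio Math. 43 (1981), 253–276.
- [Ko] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993), 177–215.
- [NWY] J. Noguchi, J. Winkelmann, K. Yamanoi, *Degeneracy of holomorphic curves into algebraic varieties*, J. Math. Pures Appl. 88 (2007), 293–306.
- [Si] C. Simpson, *Higgs bundles and local systems*, Publ. Math. IHÉS 75 (1992), 5–95.
- [Y04] K. Yamanoi, *Holomorphic curves in abelian varieties and intersections with higher codimensional subvarieties*, Forum Math. 16 (2004), 749–788.
- [Y10] K. Yamanoi, *On fundamental groups of algebraic varieties and value distribution theory*, Ann. Inst. Fourier 60 (2010), 551–563.
- [Y15] K. Yamanoi, *Holomorphic curves in algebraic varieties of maximal Albanese dimension*, Internat. J. Math. 26 (2015), 1541006.
- [Zu] K. Zuo, *Kodaira dimension and Chern hyperbolicity of the Shafarevich maps for representations of $\pi_1$ of compact Kähler manifolds*, J. Reine Angew. Math. 472 (1996), 139–156.
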